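\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.2cm,left=2.8cm,right=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\too}{\longrightarrow}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{#1}\ }
\DeclareMathOperator{\Pic}{Pic}
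\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}


\begin{document}
\title[Class invariants at $2$ and $3$]{Class invariants of torsion points on elliptic curves at the primes $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with everywhere good reduction over a number field. A conjecture going back to M.~J.~Taylor predicts that the torsors obtained by dividing torsion points of $E$ have trivial Galois module structure. It is known to be true at the primes $p\ge 5$ and false at $p=2$. We show that it is false at the remaining prime $p=3$, with or without complex multiplication. We also compute the exact size of the failure over the maximal order: for division of $m$-torsion points by $n$, the least integer which kills all the classes is $\gcd(m,n,24)$.
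\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.} The letter $K$ stands for a number field, $\cO_K$ for its ring of integers and $\Cl(K)$ for its ideal class group. Picard groups are written additively. An elliptic curve over $\cO_K$ is an abelian scheme $E$ of relative dimension one, so that $E(K)=E(\cO_K)$. We write $[0]$ for its zero section and $\omega_E$ for its module of invariant differentials. The $2$-adic Tate module of a semiabelian variety $G$ is $T_2G$.

\vspace{.6cm}

If $\zeta\in K$ is a root of unity, the ring $\cO_K[T]/(T^n-\zeta)$ of its $n$-th roots defines a $\mu_n$-torsor, and each of its $n$ eigenspaces is a free $\cO_K$-module. In \cite{Ta} Taylor began the study of the elliptic analogue of this fact. Let $E$ be an elliptic curve over $\cO_K$ and let $P\in E(K)$. The fiber of $[n]:E\to E$ over $P$ is a torsor under $E[n]$. Its ring of functions is locally free of rank one over the Hopf order dual to $\cO(E[n])$, and the Weil pairing identifies this order with $\cO(E[n])$. Comparing with the trivial torsor, as in \cite{Wa}, one gets the \emph{class invariant homomorphism}
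$$
\psi_n:E(K)\too \Pic(E[n]).
$$
Taylor's conjecture, formulated at first for curves with complex multiplication, says that $\psi_n$ vanishes on torsion points.

The problem splits into one problem for each prime $p$. Srivastav and Taylor (\cite{ST}) proved the conjecture for curves with complex multiplication by a maximal order, when $p$ does not divide the number of roots of unity in that order. Agboola (\cite{A2}) proved it for all elliptic curves when $p\ge5$, and Pappas (\cite{Pa}) extended this to an arbitrary base. For $p=2$ there are counterexamples, given by points of order $2$, due to Bley and Klebel (\cite{BK}) and to Cassou-Nogu\`es and Jehanne (\cite{CJ}). An account of these results, together with counterexamples in higher dimension, is in \cite{Gi}. As far as we know, the case $p=3$ for elliptic curves has remained undecided. Our first result settles it.

\begin{thmintro}$\ref{thm:three}$.
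Over $K=\Q(\sqrt[3]{14},\sqrt[4]{-3})$ the curve $y^2+2y=x^3$ has good reduction everywhere, and its point $P=(0,0)$, which has order $3$, satisfies $\psi_3(P)\neq0$. The same happens, over extensions of $K$ of degree at most $4$, for curves without complex multiplication having infinitely many different $j$-invariants.
\end{thmintro}

One may then ask by how much the conjecture fails. Let $\widetilde\psi_n(P)$ be the pull-back of $\psi_n(P)$ to the normalization of $E[n]$, that is, the class of the torsor over the maximal order. Its components are the values $\langle P,Q\rangle$ of the ideal class pairing of Mazur and Tate (\cite{MT}), with $Q$ running over the $n$-torsion points. Values of order $2$ and $3$ can be produced by twisting. We show that larger orders occur too, among them an order which no automorphism of an elliptic curve has.

\begin{thmintro}$\ref{thm:eight}$.
Let $N=4$ or $N=8$. There are a number field $K'$, an elliptic curve $E$ over $\cO_{K'}$ and points $P,Q\in E(K')$ of order $N$ such that $\langle P,Q\rangle$ has order $N$ in $\Cl(K')$.
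\end{thmintro}

Let $\nu(m,n)$ be the least positive integer which kills $\psi_n(P)$ for all $K$, all $E$ and all $P\in E(K)$ with $mP=0$. Define $\widetilde\nu(m,n)$ in the same way with $\widetilde\psi_n$. Together with the upper bounds of \S\ref{sec:bounds}, the two theorems lead to the following statement.

\begin{thmintro}$\ref{thm:main}$.
For all $m,n\geq 1$ we have
$$
\widetilde\nu(m,n)=\gcd(m,n,24),\qquad \gcd(m,n,24)\mid\nu(m,n)\mid\gcd(m,n,576).
$$
In particular $\psi_n$ vanishes on the $m$-torsion points of all elliptic curves over all rings of integers if and only if $\gcd(m,n,6)=1$.
\end{thmintro}

This also gives the exact value of $\nu(m,n)$, unless $9$ or $16$ divides $\gcd(m,n)$. In those two cases we have only the stated bounds for $\nu$.

The paper is organized as follows. In \S\ref{sec:bounds} we recall the description of $\psi_n$ by line bundles and prove the upper bounds. They come from comparing a torsion point with its multiples, a device which is already present in the earlier work on $p\ge5$. In \S\ref{sec:prelim} we collect the known results needed later. The counterexamples at $3$ are in \S\ref{sec:three}, which does not depend on \S\ref{sec:prelim}.

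The prime $2$ is treated in \S\ref{sec:two}. On the modular curve $Y(N)$ there is a unit $u$ whose value, at a point of good reduction, generates the eighth power of an ideal in the class $\langle P,Q\rangle$. The difficulty is that integral points are defined over large fields, whose units we do not control. We therefore construct a point whose field is highly ramified at an auxiliary prime, and we detect the ideal class by genus theory. The auxiliary prime comes from Kummer theory on a generalized Jacobian and from Chebotarev's theorem, much as in the study of reductions of points (see for instance \cite{Pe}). The construction of an integral point from a line bundle trivialized along the boundary is the method of Rumely (\cite{Ru}) and Moret-Bailly (\cite{MB}).

\section{Class invariants of torsion points}\label{sec:bounds}

\subsection{The ideal class pairing}

Let $E$ be an elliptic curve over $\cO_K$. For an $\cO_K$-scheme $T$ and $P,Q\in E(T)$ we define two classes in $\Pic(T)$:
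$$
\lambda(P)=P^*\cO_E([0])-0^*\cO_E([0]),\qquad
\langle P,Q\rangle=\lambda(P+Q)-\lambda(P)-\lambda(Q).
$$
They are compatible with pull-back in $T$. By the theorem of the cube the pairing is bi-additive and, as $[0]$ is symmetric,
\begin{equation}\label{eq:quadratic}
\lambda(dP)=d^2\lambda(P)\qquad\text{for all }d\in\Z.
\end{equation}
Let $\iota_n\in E(E[n])$ be the inclusion. Agboola has shown (\cite{A1}, see also \cite{Pa}) that $\psi_n(P)$ is the restriction to $E[n]$ of the rigidified line bundle of degree zero attached to $P$. Up to a sign convention, which plays no role here, this says
\begin{equation}\label{eq:psi}
\psi_n(P)=\langle P,\iota_n\rangle\in\Pic(E[n]).
\end{equation}
The normalization of $E[n]$ is the disjoint union of the schemes $\Sp(\cO_{K(Q)})$, where $Q$ runs over the closed points of $E[n]_K$. So $\widetilde\psi_n(P)$ is the family of the classes $\langle P,Q\rangle\in\Cl(K(Q))$.

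\begin{defn}
For $P\in E(K)\setminus\{0\}$ we denote by $\fd(P)\subseteq\cO_K$ the ideal of the closed subscheme $P^{-1}([0])$.
\end{defn}

In a Weierstrass equation which is minimal at $\fp$ we have $\ord_\fp\fd(P)=\max\{0,-\frac12\ord_\fp x(P)\}$. Since $0^*\cO_E([0])$ is the dual of $\omega_E$,
\begin{equation}\label{eq:lambda}
\lambda(P)=[\omega_E]-[\fd(P)]\in\Cl(K).
\end{equation}
Suppose that the order of $P$ is a power of the prime $p$. Then $\fd(P)$ is supported over $p$. If $p\nmid d$, each of $P$ and $dP$ is a multiple of the other, and hence
\begin{equation}\label{eq:denominator}
\fd(dP)=\fd(P).
\end{equation}

\subsection{Upper bounds}

Put $c_2=8$, $c_3=3$, and $c_p=1$ for $p\geq5$.

\begin{lem}\label{lem:killed}
Let $T$ be an $\cO_K$-scheme and let $P\in E(T)$ be killed by $p^k$. Then $c_p^2\lambda(P)=0$. If $T$ is the spectrum of the ring of integers of a finite extension of $K$, then $c_p\lambda(P)=0$.
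\end{lem}
\begin{proof}
The integer $c_p$ is the greatest common divisor of the numbers $d^2-1$, with $d\in\{2,3\}$ and $d\neq p$. Fix such a $d$. If $T$ is the spectrum of a ring of integers and $P\ne0$, then \eqref{eq:quadratic}, \eqref{eq:lambda} and \eqref{eq:denominator} give $(d^2-1)\lambda(P)=0$. This proves the second assertion.

For the first one we may suppose that $T=E[p^k]$ and that $P$ is the inclusion. Write $E[d]=[0]+D$, with $D$ an effective Cartier divisor on $E$. The scheme $D\cap T$ is contained in $E[d]\cap E[p^k]=[0]$, and its generic fiber is empty. As $T$ is flat over $\cO_K$, it is a Cartier divisor on $T$. Its class is
$$
\lambda(dP)-\lambda(P)=(d^2-1)\lambda(P).
$$
The automorphism $[d]$ of $T$ preserves every closed subscheme of the zero section, so it fixes this class. By \eqref{eq:quadratic} it also multiplies this class by $d^2$. Therefore $(d^2-1)^2\lambda(P)=0$.
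\end{proof}

\begin{prop}\label{prop:upper}
We have $\widetilde\nu(m,n)\mid\gcd(m,n,24)$ and $\nu(m,n)\mid\gcd(m,n,576)$.
\end{prop}
\begin{proof}
Let $P,Q\in E(T)$ be killed by $m$ and $n$, and let $P_p,Q_p$ be their $p$-primary components. By bi-additivity $\langle P,Q\rangle$ is killed by $\gcd(m,n)$ and is equal to $\sum_p\langle P_p,Q_p\rangle$. We apply \ref{lem:killed} to $P_p$, $Q_p$ and $P_p+Q_p$, and we conclude by \eqref{eq:psi}.
\end{proof}

\begin{rem}
When $\gcd(m,n,6)=1$ this is the vanishing theorem of \cite{ST}, \cite{A2} and \cite{Pa}.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new. It will be used only in \S\ref{sec:two}.

\subsection{A criterion for good reduction}

\begin{lem}\label{lem:good}
Let $E$ be an elliptic curve over $K$ whose $4$-torsion points are all rational. Suppose that $j=j(E)$ is an algebraic integer, and a unit at all primes over $2$. Then $E$ has good reduction everywhere, and the reduction is ordinary at the primes over $2$.
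\end{lem}
\begin{proof}
At an odd prime the reduction is potentially good and $E[4]$ is unramified, so the reduction is good (\cite[\S2]{SeT}). At a prime over $2$ the curve
$$
E_0:\quad y^2+xy=x^3-\frac{36x+1}{j-1728}
$$
has invariant $j$ and good ordinary reduction. Since $j\neq0,1728$, the curve $E$ is the twist of $E_0$ by a character $\chi$ with $\chi^2=1$. Locally $E_0[4]$ has an unramified quotient which is cyclic of order $4$. As $E_0[4]\otimes\chi$ is trivial, $\chi$ is unramified.
\end{proof}

\subsection{The third division polynomial and Klein forms}

Let $\phi_3=3x^4+b_2x^3+3b_4x^2+3b_6x+b_8$ be the third division polynomial of a Weierstrass equation. It has weight $8$ under changes of coordinates, while the discriminant $\Delta$ has weight $12$. On a model with good reduction at $\fp$ the divisor of $\phi_3$ is $E[3]-9[0]$. So, for such a model and for a point $P\neq0$ of $2$-power order, \eqref{eq:denominator} gives
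\begin{equation}\label{eq:phi3}
\ord_\fp\phi_3(P)=\ord_\fp\fd(3P)-9\ord_\fp\fd(P)=-8\ord_\fp\fd(P).
\end{equation}

For a row vector $a=(a_1,a_2)\in\Q^2\setminus\Z^2$ let $\fk_a$ be the Klein form. It is a holomorphic function without zeros on the upper half plane. By \cite[Ch.~2, \S1]{KL}, for $\gamma=(\gamma_{ij})\in\SL_2(\Z)$ and $b\in\Z^2$ we have
\begin{equation}\label{eq:klein}
\fk_a(\gamma\tau)=(\gamma_{21}\tau+\gamma_{22})^{-1}\fk_{a\gamma}(\tau),\qquad
\fk_{a+b}=\pm \exp\bigl(\pi i(a_1b_2-a_2b_1)\bigr)\fk_a .
\end{equation}
On $\C/(\Z\tau+\Z)$ one has the classical formula $\phi_3(z)=\sigma(3z)/\sigma(z)^9$, with $\sigma$ the Weierstrass function. The exponential factors which distinguish $\fk$ from $\sigma$ cancel in this quotient. Hence, if $3a\notin\Z^2$,
\begin{equation}\label{eq:phiklein}
\phi_3(a_1\tau+a_2)=\fk_{3a}(\tau)/\fk_a(\tau)^9 .
\end{equation}

\subsection{Generalized Jacobians}\label{subsec:jacobian}

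We refer to \cite{Se1}. Let $X$ be a smooth projective geometrically connected curve over a field, $C$ a non-empty finite set of rational points, and $Y=X\setminus C$. Let $\Pic(X,C)$ be the group of divisors on $Y$, modulo the divisors of the functions which are equal to $1$ on $C$. Its part of degree zero is the group of rational points of a semiabelian variety $G$. This is an extension of the Jacobian of $X$ by a split torus of dimension $\#C-1$.

By Weil reciprocity a unit $w$ on $Y$ can be evaluated on $\Pic(X,C)$, and so it defines a homomorphism $w:G\to\Gm$. The restriction to the torus is given by the divisor of $w$; thus it is trivial only if $w$ is constant. Over $\C$ we have $T_2G=H_1(Y(\C),\Z_2)$, and the map $T_2G\to\Z_2$ induced by $w$ sends a loop to the winding number of $w$ along it.

If the ground field is finite, every class of large enough degree in $\Pic(X,C)$ contains a closed point of $Y$. This follows from class field theory and from Chebotarev's theorem for primes of a given degree (\cite[Ch.~9]{Ro}).

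\subsection{Kummer theory}

Let $H$ be a semiabelian variety over $K$ and $R\in H(K)$. For $\sigma\in\Gal(\overline K/K)$ acting trivially on $T_2H$ we put
$$
\kappa_R(\sigma)=(\sigma R_k-R_k)_k\in T_2H,\qquad\text{where } 2^kR_k=R.
$$
This does not depend on the choice of the points $R_k$, and it is functorial in $(H,R)$. The following result is due to Bertrand (\cite[Theorem 1]{Be}), building on work of Ribet (\cite{Ri}).

\begin{thm}\label{thm:kummer}
If $H$ is the product of an abelian variety and a torus, and if $\Z R$ is Zariski dense in $H$, then the image of $\kappa_R$ is open in $T_2H$.
\end{thm}

We will verify the hypothesis by the method of Manin and Demjanenko (see \cite[\S5.2]{Se2}).

\begin{lem}\label{lem:dense}
Let $X$ be a smooth projective connected curve over $\overline\Q$, with Jacobian $J$, and let $z_0\in X(\overline\Q)$. If $z\in X(\overline\Q)$ has large enough height, every non-zero multiple of $z-z_0$ generates a Zariski dense subgroup of $J$.
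\end{lem}
\begin{proof}
Let $i:X\to J$ be the map $z\mapsto z-z_0$ and let $h$ be a height on $X$ attached to a divisor of degree one. Let $\hat h$ be the canonical height attached to a symmetric ample line bundle $\mathcal H$ on $J$. As $h(z)\to\infty$, the quadratic forms $\alpha\mapsto\hat h(\alpha(i(z)))/h(z)$ on the lattice $\End(J)$ converge to the form $\alpha\mapsto\deg(\alpha\circ i)^*\mathcal H$. The limit is integer valued and positive on every $\alpha\neq0$, so it is positive definite. Hence for $h(z)$ large no non-zero endomorphism sends $i(z)$ to a torsion point. We conclude by Poincar\'e reducibility.
\end{proof}

\section{Points of order $3$}\label{sec:three}

Let $F=\Q(\sqrt[3]{14})$. The primes $2$ and $7$ are totally ramified in $F$. We write $2\cO_F=\fp^3$.

\begin{lem}\label{lem:fourteen}
If $K/F$ has degree prime to $3$, the class of $\fp\cO_K$ has order $3$.
\end{lem}
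\begin{proof}
By taking norms we reduce to $K=F$. If $\fp$ were principal, $2$ or $-2$ would be the norm of an integer of $F$. Since $7$ is totally ramified, such a norm is a cube modulo $7$. But the cubes modulo $7$ are $0$ and $\pm1$.
\end{proof}

Let $\varpi^4=-3$ and let $c\in18\Z$. The polynomial $T^4+c(T^3-2)$ has, over $F(\varpi)$, an irreducible factor of degree prime to $3$. Let $t$ be a root of such a factor and put $K_c=F(\varpi,t)$. Since $[F(\varpi):F]=4$, the degree of $K_c/F$ is prime to $3$.

\begin{thm}\label{thm:three}
The curve
$$
E_c:\quad y^2+3txy+2y=x^3
$$
has good reduction everywhere over $K_c$. The point $P=(0,0)$ has order $3$, and $\langle P,P\rangle$ is the class of $\fp^2\cO_{K_c}$, which has order $3$. In particular $\psi_n(P)\neq0$ whenever $3\mid n$. As $c$ varies, $j(E_c)$ takes infinitely many values, and for all but finitely many $c$ the curve $E_c$ has no complex multiplication.
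\end{thm}
\begin{proof}
The number $t$ is an algebraic integer and
\begin{equation}\label{eq:t}
t^4=-c(t^3-2).
\end{equation}
An odd prime dividing $t^3-2$ would divide $t$, which is absurd. Let $v$ be a valuation over $2$. If $3v(t)<v(2)$, then \eqref{eq:t} gives $v(t)=v(c)\geq v(2)$, a contradiction. So $3v(t)\geq v(2)$. Now \eqref{eq:t} gives $4v(t)\geq2v(2)$, whence $v(t^3-2)=v(2)$. Thus $t\in\fp\cO_{K_c}$ and $t^3-2$ is twice a unit. Since $9\mid c$, we also see that $\varpi^2$ divides $t$.

The discriminant of the equation is $216(t^3-2)$, so it generates the ideal $(\fp\varpi)^{12}$. The point $P$ has order $3$, because the line $y=0$ meets the curve only at $P$. Away from $2$ and $3$ the equation has good reduction and $P$ is an integral point.

\step{Primes over $2$.}
Let $\varrho$ be a local generator of $\fp\cO_{K_c}$. Putting $x=\varrho^2x'$ and $y=\varrho^3y'$ we obtain
$$
y'^2+\frac{3t}{\varrho}x'y'+\frac{2}{\varrho^3}y'=x'^3 .
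$$
This equation is integral and its discriminant is a unit. The point $P$ is again $(0,0)$.

\step{Primes over $3$.}
Putting $x=-1+\varpi^2x'$ and $y=-1+\varpi^3y'$ we obtain
$$
y'^2-\frac{t}{\varpi^2}(\varpi^2x'-1)(\varpi^3y'-1)=x'^3+\varpi^2x'^2-x' .
$$
This is an integral Weierstrass equation whose discriminant is a unit over $3$. We have $x'(P)=\varpi^{-2}$.

\step{Conclusion.}
So $E_c$ has good reduction everywhere. The above changes of coordinates show that
$$
\omega_{E_c}=\fp\varpi\cO_{K_c}\cdot\frac{dx}{2y+3tx+2},\qquad \fd(P)=\varpi\cO_{K_c}.
$$
By \eqref{eq:lambda} we have $\lambda(P)=[\fp\cO_{K_c}]$, and by \eqref{eq:quadratic} we have $\langle P,P\rangle=2\lambda(P)$. This class has order $3$ by \ref{lem:fourteen}. If $3\mid n$, it is the pull-back of $\psi_n(P)$ along the section $P$ of $E[n]$.

Finally
$$
j(E_c)=\frac{27\,t^3(9t^3-16)^3}{8(t^3-2)} .
$$
By \eqref{eq:t} the number $t$ determines $c$, so each value of $j$ comes from only finitely many $c$. These values have degree at most $4$ over $\Q$, and there are only finitely many singular moduli of bounded degree.
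\end{proof}

\begin{ex}
For $c=0$ we have $t=0$. After replacing $y$ by $y-1$ we get the point $(0,1)$ on $y^2=x^3+1$, over $\Q(\sqrt[3]{14},\sqrt[4]{-3})$. This curve has complex multiplication by the maximal order of $\Q(\sqrt{-3})$, and all its endomorphisms are defined over the ground field. So the conjecture fails at $3$ already for curves with complex multiplication.
\end{ex}

\section{Points of order $2$, $4$ and $8$}\label{sec:two}

\subsection{Classes of order $2$}

The first counterexamples at $2$ are those of \cite{BK} and \cite{CJ}. We need one which is visible over the maximal order, so we give a short construction.

\begin{prop}\label{prop:two}
There are a number field $K$, an elliptic curve $E$ over $\cO_K$ and points $P,Q\in E(K)$ of order $2$ with $\langle P,Q\rangle\neq0$.
\end{prop}
\begin{proof}
Let $E_0$ be an elliptic curve over some $\cO_{K_0}$ with two distinct rational points $P,Q$ of order $2$. Let $p\equiv1\bmod 4$ be a prime unramified in $K_0$. The field generated over $K_0$ by the square roots of the units is unramified over $p$, so it does not contain $\sqrt p$. Hence there is a prime $\fq\nmid2p$ of $K_0$ modulo which all the units are squares and $p$ is not.

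Let $K/K_0$ be a quadratic extension ramified at $\fq$ and at all the primes over $p$. Then $p\cO_K=\fc^2$. The ideal $\fc$ is not principal: the norm of a generator would be $p$ times a unit, and it would be a square modulo $\fq$.

The extension $K(\sqrt p)/K$ is unramified at all finite primes. So the twist $E_1$ of $E_0$ by $p$ has good reduction everywhere over $K$, and $\omega_{E_1}\simeq\omega_{E_0}\otimes\fc^{-1}$. The two curves have the same points of order $2$, with the same ideals $\fd$. On either of them \eqref{eq:lambda} gives
$$
\langle P,Q\rangle=-[\omega_{E_i}]-[\fd(P+Q)]+[\fd(P)]+[\fd(Q)]\in\Cl(K).
$$
The two values differ by $[\fc]$, so one of them is not zero.
\end{proof}

\subsection{Some modular units}\label{subsec:units}

From now on $N=4$ or $N=8$. Let $Y$ be the modular curve over $\Q(\zeta_N)$ which classifies the triples $(E,P,Q)$, where $(P,Q)$ is a basis of $E[N]$ with a fixed Weil pairing. Let $X$ be its smooth compactification. We uniformize $Y(\C)$ by
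$$
\tau\longmapsto\bigl(\C/(\Z\tau+\Z),\ \tau/N,\ 1/N\bigr).
$$
The map $j:X\to\mathbb P^1$ is a Galois cover with group $\SL_2(\Z/N\Z)/\{\pm1\}$.

Since $9\equiv1\bmod N$, the rule $(E,P,Q)\mapsto(E,3P,3Q)$ defines an automorphism of $X$. Let $f:X\to X'$ be the quotient by it, and put $Y'=f(Y)$. The degree of $f$ is $N/4$. The cusps of $X$ correspond to the elements of order $N$ of $(\Z/N\Z)^2$, up to sign. As $(\Z/N\Z)^*$ is generated by $-1$ and $3$, the cusps of $X'$ correspond to the cyclic subgroups of order $N$. We call these subgroups $\ell_0,\dots,\ell_r$.

We define
$$
u=\frac{\phi_3(2P+Q)\,\phi_3(P)}{\phi_3(2P)\,\phi_3(P+Q)},\qquad
\theta_i=\prod_{(a,b)}\frac{\phi_3(aP+bQ)^3}{\Delta^2},
$$
where $(a,b)$ runs over the generators of $\ell_i$. These expressions have weight zero, so they are units on $Y$. The $\theta_i$ descend to $Y'$, and they are permuted transitively by $\SL_2(\Z/N\Z)$. We denote by $u'$ the norm of $u$ along $f$; it is a unit on $Y'$.

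\begin{lem}\label{lem:ideal}
Let $z=(E,P,Q)\in Y(K)$ and suppose that $E$ has good reduction everywhere. Then $u(z)\cO_K=\fa^8$, where $\fa$ is a fractional ideal, supported over $2$, whose class is $\langle P,Q\rangle$.
\end{lem}
\begin{proof}
By \eqref{eq:phi3} we can take $\fa=\fd(2P)\fd(P+Q)\fd(2P+Q)^{-1}\fd(P)^{-1}$. By \eqref{eq:lambda} its class is
$$
\lambda(2P+Q)+\lambda(P)-\lambda(2P)-\lambda(P+Q)=\langle2P,Q\rangle-\langle P,Q\rangle=\langle P,Q\rangle.
$$
\end{proof}

\begin{lem}\label{lem:winding}
There is a loop in $Y'(\C)$ along which the winding number of $u'$ is an odd multiple of $8/N$.
\end{lem}
\begin{proof}
We choose $\delta,\gamma\in\SL_2(\Z)$ as follows. If $N=4$, let $\gamma=\left(\begin{smallmatrix}5&4\\16&13\end{smallmatrix}\right)$ and $\delta=-\gamma$. If $N=8$, let $\delta$ be any matrix congruent to the scalar $3$ modulo $8$, and let $\gamma=\delta^2$; then $\gamma\equiv9\bmod16$. In both cases
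$$
\delta\equiv3\bmod N,\qquad \gamma=\pm\delta^{N/4},\qquad \gamma=1+NA,
$$
where $A=(A_{ij})$ is an integer matrix with $A_{11}$ odd. A path from $\tau$ to $\delta\tau$ gives a loop in $Y'(\C)$. The winding number of $u'$ along it is that of $u$ along a path from $\tau$ to $\gamma\tau$.

Put $n_v=1$ for $v=(2,1),(1,0)$ and $n_v=-1$ for $v=(2,0),(1,1)$. Then
$$
\sum n_v=\sum n_vv_1^2=\sum n_vv_2^2=0,\qquad \sum n_vv_1v_2=1.
$$
Let $\Phi=\prod_v\fk_{v/N}^{\,n_v}$. By \eqref{eq:klein} the function $\prod_v\fk_{3v/N}^{\,n_v}$ is a constant multiple of $\Phi(\delta\tau)$. So, by \eqref{eq:phiklein}, $u$ is a constant multiple of $\Phi(\delta\tau)\Phi(\tau)^{-9}$.

We have $(v/N)\gamma=v/N+vA$ and
$$
v_1(vA)_2-v_2(vA)_1=A_{12}v_1^2+(A_{22}-A_{11})v_1v_2-A_{21}v_2^2 .
$$
Moreover $A_{11}+A_{22}\equiv0\bmod N$, because $\det\gamma=1$. Hence \eqref{eq:klein} gives
$$
\Phi(\gamma\tau)/\Phi(\tau)=\pm\exp\bigl(\pi i(A_{22}-A_{11})/N\bigr)=\pm\exp(-2\pi iA_{11}/N),
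$$
which is a primitive $N$-th root of unity. Thus a holomorphic logarithm of $\Phi$ satisfies
$$
\log\Phi(\gamma\tau)-\log\Phi(\tau)=2\pi i\,a/N
$$
for some odd integer $a$ independent of $\tau$. Since $\delta$ commutes with $\gamma$, the function $\log\Phi(\delta\tau)$ has the same increment. The winding number of $u$ is therefore $(a-9a)/N=-8a/N$.
\end{proof}

\subsection{Classes of order $4$ and $8$}

\begin{thm}\label{thm:eight}
Let $N=4$ or $N=8$. There are a number field $K'$, an elliptic curve $E$ over $\cO_{K'}$ and a basis $P,Q\in E(K')$ of $E[N]$ such that $\langle P,Q\rangle$ has order $N$ in $\Cl(K')$.
\end{thm}
\begin{proof}
We keep the notation of \S\ref{subsec:units}. Let $C$ be the set of cusps of $X$. Let $G$ and $G'$ be the generalized Jacobians of $X$ and $X'$ with respect to their cusps, and let $J'$ be the Jacobian of $X'$. The argument has four steps.

\step{Choice of a divisor.}
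Fix $z_0\in Y(\overline\Q)$ with integral $j$-invariant. Let $K_0\supseteq\Q(\zeta_N)$ be a number field over which $z_0$ and all the cusps are rational. By Hilbert's irreducibility theorem (\cite[Ch.~9]{Se2}) there are infinitely many odd rational integers over which the fiber of $j:X\to\mathbb P^1$ is irreducible over $K_0$. Let $z$ be a point of such a fiber, and put $K=K_0(z)$. Taking the integer large, we may suppose by \ref{lem:dense} that every non-zero multiple of $f(z)-f(z_0)$ generates a dense subgroup of $J'$. We claim that
\begin{equation}\label{eq:independent}
\text{if } w=\prod_{i=0}^r\theta_i^{m_i},\ \ \sum_i m_i=0 \ \text{ and }\ w(z)/w(z_0)\in\cO_K^*,\ \text{ then all the } m_i \text{ are zero.}
\end{equation}
Indeed, fix a prime $\fp$ of $K$ over $2$. By \ref{lem:good} the elliptic curve attached to $z$ has good ordinary reduction at $\fp$. So its $N$-torsion points which reduce to zero form a cyclic group of order $N$. By \eqref{eq:phi3}, exactly one of the integers $\ord_\fp\theta_i(z)$ is non-zero; call it $\beta$. The conjugates of $z$ over $K_0$ are all its translates under $\SL_2(\Z/N\Z)$. Hence every $m_i\beta$ is the valuation at $\fp$ of a conjugate of $w(z)$ over $K_0$. Under the hypothesis of \eqref{eq:independent} these valuations are all equal to $\ord_\fp w(z_0)$. So the $m_i$ are all equal, and therefore zero.

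Let $\cX$ be the normalization of the $j$-line $\mathbb P^1_{\cO_K}$ in the function field of $X_K$. The effective Cartier divisor $\partial=j^*(\infty)$ on $\cX$ is ample. On a normal arithmetic surface every Weil divisor has a non-zero multiple which is Cartier (\cite[Lemme 3.3]{MB}). So we can choose $b\geq1$ such that, putting
$$
M'=b\bigl(f(z)-f(z_0)\bigr),\qquad M=f^*M',
$$
the closure of $M$ in $\cX$ is a Cartier divisor. We denote it again by $M$. Its support does not meet $\partial$, because $j(z)$ and $j(z_0)$ are integral. We have $u(M)=u'(M')\in K^*$.

\step{Choice of a prime.}
We show that there is a power $e\geq2$ of $2$ such that, putting $h=16e/N$, infinitely many primes $\fq$ of $K$ have the following properties:
\begin{itemize}
\item[(a)] the class of $M$ in $\Pic(\cX_\fq,C)$ is divisible by $e$, where $\cX_\fq$ is the fiber at $\fq$;
\item[(b)] every unit of $\cO_K$ is an $h$-th power modulo $\fq$;
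\item[(c)] $u(M)$ is a unit at $\fq$ and is not an $h$-th power modulo $\fq$.
\end{itemize}
We consider only odd primes at which $X$ and $G$ have good reduction, $\cX$ is smooth, and the cusps remain distinct.

By \eqref{eq:independent} the functions $\theta_i/\theta_0$, for $1\le i\le r$, are multiplicatively independent modulo constants. The torus of $G'$ has dimension $r$. So, by \S\ref{subsec:jacobian}, these functions and the projection to $J'$ define an isogeny
$$
\alpha:G'\too J'\times\Gm^r .
$$
Let $\varepsilon_1,\dots,\varepsilon_s$ be a system of fundamental units of $K$, and let
$$
R=(\alpha(M'),\varepsilon_1,\dots,\varepsilon_s)\in(J'\times\Gm^{r+s})(K).
$$
The projection of $\Z R$ to $J'$ is dense by the choice of $z$. Its projection to $\Gm^{r+s}$ is dense by \eqref{eq:independent}. A connected algebraic subgroup of $J'\times\Gm^{r+s}$ is the product of its two projections, so $\Z R$ is dense.

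By \ref{lem:winding} there is $\xi\in T_2G'$ whose image $u'(\xi)$ generates $(8/N)T_2\Gm$. By \ref{thm:kummer}, if $e$ is a large power of $2$, there is $\sigma\in\Gal(\overline K/K)$ which acts trivially on $T_2G'$ and on $T_2\Gm$ and satisfies
$$
\kappa_{M'}(\sigma)=e\xi,\qquad \kappa_{\varepsilon_i}(\sigma)=0\quad(1\le i\le s).
$$
The first equality shows that $\sigma$ fixes the $e$-th division points of $M'$ in $G'$. Applying $f^*$, we see that it fixes an $e$-th division point of $M$ in $G$. The second equality, together with the trivial action on $T_2\Gm$, shows that $\sigma$ fixes the $h$-th roots of all the units of $K$. Finally
$$
\kappa_{u(M)}(\sigma)=e\,u'(\xi)\notin h\,T_2\Gm ,
$$
so $\sigma$ fixes no $h$-th root of $u(M)$. Take a finite Galois extension of $K$ over which all these division points and roots are defined. By Chebotarev's theorem $\sigma$ restricts to a Frobenius element at infinitely many primes $\fq$. All but finitely many of them satisfy (a), (b) and (c).

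Let $B$ be the divisor of zeros of $j$ on $X$. We fix $\fq$ as above, such that moreover $u(B)\in K^*$ is a unit at $\fq$.

\step{Construction of an integral point.}
Let $k$ be a large multiple of $h$; note that $e\mid h$. By (a) the class of $M+kB$ in $\Pic(\cX_\fq,C)$ is $e$ times a class of large degree. By \S\ref{subsec:jacobian} there are a closed point $D\in\cX_\fq\setminus C$ and a rational function $g$ on $\cX_\fq$, equal to $1$ on $C$, such that
$$
eD=M+kB+\dv(g)\qquad\text{on }\cX_\fq .
$$
Put $\mathcal L_k=\cO_\cX(M+k\partial)$. The function $j^k$ generates $\mathcal L_k$ in a neighborhood of $\partial$. The function $gj^k$ is a section of $\mathcal L_k$ over $\cX_\fq$, with divisor $eD$. The two agree on $\partial_{\mathrm{red}}\cap\cX_\fq$, which is the reduced scheme $C$.

Let $\Sigma$ be the finite set of points of $\cX$ of residue characteristic $2$ at which $j$ vanishes. It meets neither $\partial$ nor $\cX_\fq$. Consider the closed subscheme
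$$
W=\partial_{\mathrm{red}}\cup\cX_\fq\cup\Sigma ,
$$
which does not depend on $k$. Since $\partial$ is ample, for $k$ large the map $H^0(\cX,\mathcal L_k)\to H^0(W,\mathcal L_k)$ is surjective and $\mathcal L_{k-1}$ is generated by its global sections. So there is $\eta\in H^0(\cX,\mathcal L_k)$ which is equal to $j^k$ on $\partial_{\mathrm{red}}$, is equal to $gj^k$ on $\cX_\fq$, and has no zero on $\Sigma$.

We may suppose that $\eta\notin\mathfrak m_D^2\mathcal L_k$, where $\mathfrak m_D$ is the maximal ideal of the regular local ring $\cO_{\cX,D}$. Indeed, if this fails, we add to $\eta$ a section $\varrho\eta'$. Here $\varrho\in2\cO_K$ has valuation one at $\fq$, and $\eta'\in H^0(\cX,\mathcal L_{k-1})$ does not vanish at $D$. This does not change the restriction of $\eta$ to $W$.

Let $Z\subset\cX$ be the scheme of zeros of $\eta$. It does not meet $\partial$, so it is finite over $\cO_K$, and each of its irreducible components surjects onto $\Sp(\cO_K)$. Its fiber at $\fq$ is $eD$, and it is regular at $D$. It follows that $Z_K$ is a single reduced closed point $z'$ of $Y_K$, and that its residue field $K'$ has exactly one prime over $\fq$, with ramification index $e$. In particular
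\begin{equation}\label{eq:genus}
\text{the norm to $K$ of an element of $K'$ prime to $\fq$ is an $e$-th power modulo $\fq$.}
\end{equation}
Write $z'=(E,P,Q)$. As $Z$ meets neither $\partial$ nor $\Sigma$, the invariant $j(E)$ is an algebraic integer and a unit over $2$. By \ref{lem:good} the curve $E$ has good reduction everywhere over $K'$.

\step{Order of the class.}
The rational function $\eta/j^k$ on $X_K$ is equal to $1$ at the cusps, and its divisor is $z'-M-kB$. By Weil reciprocity
\begin{equation}\label{eq:norm}
\Nm_{K'/K}u(z')=u(M)\,u(B)^k .
\end{equation}
Let $\fa$ be the ideal of $K'$ given by \ref{lem:ideal}. Its class $\langle P,Q\rangle$ is killed by $N$. Suppose that $\fa^{N/2}$ has a generator $\mu$. Then $\mu$ is prime to $\fq$ and $u(z')=\varepsilon\mu^{16/N}$ for some unit $\varepsilon$ of $K'$. By (b) and \eqref{eq:genus} the left hand side of \eqref{eq:norm} is an $h$-th power modulo $\fq$. So is $u(B)^k$, because $h\mid k$. This contradicts (c). Hence $\langle P,Q\rangle$ has order $N$.
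\end{proof}

\begin{rem}
The curves we have obtained have ordinary reduction at all the primes over $2$. The prime $\fq$ is a prime of good reduction and does not divide $\fa$. It serves only to make the power residue character modulo $\fq$ unramified over $K'$.
\end{rem}

\subsection{The exponent of the class invariants}

We can now put the previous results together.

\begin{thm}\label{thm:main}
For all $m,n\geq 1$ we have
$$
\widetilde\nu(m,n)=\gcd(m,n,24),\qquad \gcd(m,n,24)\mid\nu(m,n)\mid\gcd(m,n,576).
$$
In particular $\nu(m,n)=1$ if and only if $\gcd(m,n,6)=1$.
\end{thm}
\begin{proof}
The upper bounds are those of \ref{prop:upper}, and clearly $\widetilde\nu(m,n)\mid\nu(m,n)$. Let $d\in\{2,3,4,8\}$ divide both $m$ and $n$. By \ref{prop:two}, \ref{thm:three} or \ref{thm:eight} there is an elliptic curve over a ring of integers with rational points $P,Q$, both killed by $d$, such that $\langle P,Q\rangle$ has order $d$. Then $mP=0$, and $\langle P,Q\rangle$ is a component of $\widetilde\psi_n(P)$. So $d\mid\widetilde\nu(m,n)$. This proves that $\gcd(m,n,24)$ divides $\widetilde\nu(m,n)$.
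\end{proof}

\end{document}
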